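\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm,url}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{quoted}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{problem}{Problem}
\newtheorem*{remark}{Remark}

\begin{document}

\title{More integers than primes: a problem of Erd\H os and Straus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Any $k>\pi(n)$ positive integers up to $n$ include, for some $r$, more than $r$ integers composed of the same $r$ primes, and Erd\H os asked how large $r$ has to be when $\pi(n)+1<k=o(n)$. We determine this up to a power of $\log n$ in the whole range, and we prove asymptotic formulas near both of its ends.
\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$. We say that a set of primes \textit{supports} a positive integer if it contains all prime factors of that integer. A set $A\subseteq[n]$ is called \textit{$r$-sparse} if, for every $j\le r$, no set of $j$ primes supports more than $j$ members of $A$. The primes up to $n$ form a set that is $r$-sparse for every $r$, while no larger subset of $[n]$ is $\pi(n)$-sparse. For $\pi(n)<k\le n$ we may therefore define
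\[
f(k,n)=\min\{r:\text{no $k$-element subset of $[n]$ is $r$-sparse}\}.
\]
This function is non-increasing in $k$. One may also insist on exactly $r$ primes instead of at most $r$. All our results hold for that version too, as we check at the end of the paper.

In 1970, Erd\H os published the following estimates from joint work with Straus.

\begin{theorem}[\cite{E70}]\label{ES}
As $n\to\infty$:
\begin{enumerate}
\item We have $\displaystyle f(\pi(n)+1,n)=(4+o(1))\frac{\sqrt n}{\log n}$.
\item For fixed $0<c<1$, we have $f(\lfloor cn\rfloor,n)=\log\log n+O(\sqrt{\log\log n})$.
\end{enumerate}
\end{theorem}

Erd\H os asked for an estimate of $f(k,n)$ in general, particularly for $\pi(n)+1<k=o(n)$. This is part of Problem 983 in Bloom's collection \cite{Bloom}. (The other part is a finer question about $k=\pi(n)+1$, which we do not treat.) We know of no earlier bounds in this range beyond those that follow from Theorem \ref{ES} by monotonicity.

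Our first theorem answers the question up to logarithmic factors. For $t\ge1$, put
\[
F(t,n)=
\begin{cases}
\sqrt n&\text{if }t\le n^{1/3},\\[2pt]
n^{5/4}\,t^{-9/4}&\text{if }n^{1/3}\le t\le n^{7/15},\\[2pt]
\displaystyle\sup_{u\ge3}\big(n^{1-1/u}/t\big)^{1/(u-2)}&\text{if }t\ge n^{7/15},
\end{cases}
\]
where $u$ runs over the integers.

\begin{theorem}\label{main}
If $n$ is sufficiently large and $1\le t\le n/2$, then
\[
\frac{F(t,n)}{(\log n)^{8}}\le f(\pi(n)+t,n)\le F(t,n)(\log n)^{16}.
\]
\end{theorem}

On the scale of powers of $n$, the answer is piecewise linear with infinitely many pieces.

\begin{corollary}
Let $0\le\theta<1$ and $t=n^{\theta+o(1)}$. Then $f(\pi(n)+t,n)=n^{\rho(\theta)+o(1)}$, where
\[
\rho(\theta)=\min\bigg\{\frac12,\ \max\Big\{\frac{5-9\theta}4,\ \max_{u\ge3}\frac{1-1/u-\theta}{u-2}\Big\}\bigg\}.
\]
\end{corollary}

The corners of $\rho$ lie at $\frac13,\frac7{15},\frac7{12},\frac{13}{20},\ldots$\,. Before the first corner, even the constant of Erd\H os and Straus persists.

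\begin{theorem}\label{small}
If $1\le t=o(n^{1/3}/\log n)$, then $\displaystyle f(\pi(n)+t,n)=(4+o(1))\frac{\sqrt n}{\log n}$.
\end{theorem}

By Theorem \ref{main}, this formula fails for $t\ge n^{1/3}(\log n)^8$.

When $t$ is close to $n$, the function $f$ is itself smaller than the logarithmic factors in Theorem \ref{main}, so a finer analysis is needed. Put
\[
\psi(x)=x\log x-x+1,\qquad \Delta_0=\sqrt{2\log n\log\log n},\qquad c_0=\frac{2+\sqrt3}{4}.
\]

\begin{theorem}\label{large}
Let $1\le t\le n/2$, and write $\Delta=\log(n/t)$ and $f=f(\pi(n)+t,n)$. Define $\lambda\ge1$ by $\psi(\lambda)=\Delta/\log\log n$, and fix $\varepsilon>0$. As $n\to\infty$:
\begin{enumerate}
\item If $\Delta\le(\log\log n)^{4/3}$, then $f\sim\lambda\log\log n$.
\item If $(\log\log n)^{4/3}\le\Delta\le c_0\Delta_0$, then $\displaystyle f\sim\frac{4\Delta}{\log\Delta}$.
\item If $c_0\Delta_0\le\Delta\le(1-\varepsilon)\Delta_0$, then $\displaystyle f\sim\frac{\log n}{\Delta_0-\Delta}$.
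\item If $\Delta_0\le\Delta=o(\log n)$, then $\displaystyle\log f\sim\frac{\Delta^2}{4\log n}$.
\end{enumerate}
\end{theorem}

For $\Delta\sim\Delta_0$, monotonicity gives $f=(\log n)^{1/2+o(1)}$. Thus Theorems \ref{main} and \ref{large} together determine $\log f(k,n)$ asymptotically for all $\pi(n)<k\le n/2$. We single out a special case of part (1).

\begin{corollary}
For every fixed $C>1$, we have $f(\lfloor C\pi(n)\rfloor,n)\sim e\log\log n$.
\end{corollary}

We regard integers as edges of a hypergraph on the primes, a point of view that goes back to Erd\H os \cite{E38}. Set systems with our sparseness condition are known as combinatorial batch codes \cite{PSW}. Small dense subgraphs were studied by Janzer, Sudakov and Tomon \cite{JST}, one of whose theorems we use for Theorem \ref{large}. The analogue for hypergraphs of fixed uniformity was recently studied by Kuang and Wang \cite{KW}. In our problem the edges have unbounded size, the vertices have very different weights, and the excess $t$ may be far smaller than the number of vertices.

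The following refinements remain open.

\begin{problem}
For fixed $\frac13<\theta<1$, what is the exact order of magnitude of $f(\pi(n)+\lfloor n^\theta\rfloor,n)$?
\end{problem}

\begin{problem}
Is the condition $t=o(n^{1/3}/\log n)$ in Theorem \ref{small} necessary?
\end{problem}

\section{Proofs}

Throughout, $n$ is large, $L=\log n$ and $\ell=\log\log n$. The letters $p$ and $q$ denote primes, and $\omega(a)$ is the number of distinct prime factors of $a$. Note that $\omega(a)\le L$ for $a\le n$, and that $\sum_{p\le n}1/p\le\ell+1$.

For a finite set $E$ of positive integers, let $\omega(E)$ be the number of primes dividing some member of $E$. We call $|E|-\omega(E)$ the \textit{surplus} of $E$, and we call $E$ \textit{crowded} if its surplus is positive. Thus a set is $r$-sparse if and only if it has no crowded subset of size at most $r+1$. We use the same words for indexed families of integers, counting terms with multiplicity, and we allow $r$ to be real.

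\begin{lemma}\label{minimal}
Let $j\ge1$ be an integer, and let $E\subseteq[n]$ be minimal under inclusion among the sets of surplus at least $j$. Then $E$ has surplus $j$, no prime divides exactly one member of $E$, and $|E|\le2\pi(\sqrt n)+2j$.
\end{lemma}

\begin{proof}
Deleting a member lowers the surplus by at most one. It does not lower the surplus at all if the member has a prime factor dividing no other member. This gives the first two claims. Each member has at most one prime factor above $\sqrt n$, so at most $|E|/2$ such primes occur. Hence $|E|-j=\omega(E)\le\pi(\sqrt n)+|E|/2$.
\end{proof}

In particular, we recover the upper bound of Erd\H os and Straus in the form
\begin{equation}\label{trivial}
f(k,n)\le2\pi(\sqrt n)+1.
\end{equation}

The lower bound in Theorem \ref{main} comes from two constructions. In the first one, each edge of a random hypergraph is stretched into a long chain.

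\begin{lemma}\label{chains}
Let $d\ge3$, $g\ge2$ and $1\le s\le v<h$ be integers with
\[
\frac hv\Big(\frac sv\Big)^{d-2}\le\frac1{20}.
\]
Call the first $v$ primes public. Suppose that we are given $h$ disjoint lists $(x_1,\ldots,x_g)$ of distinct non-public primes, each with the following property: any product of $d$ public primes can be written as $m_0\cdots m_g$ in such a way that the numbers
\begin{equation}\label{chain}
x_1m_0,\quad x_1x_2m_1,\quad\ldots,\quad x_{g-1}x_gm_{g-1},\quad x_gm_g
\end{equation}
are at most $n$. Then $f(\pi(n)+h-v,n)>sg$.
\end{lemma}

\begin{proof}
Assign $d$ public primes to each list, uniformly and independently. The probability that, for some $1\le j\le s$, some $j+1$ lists receive at most $j$ different primes is at most
\[
\sum_{j=1}^s\binom h{j+1}\binom vj\Big(\frac jv\Big)^{d(j+1)}\le\sum_{j=1}^s\bigg(e^2\,\frac hv\Big(\frac jv\Big)^{d-2}\bigg)^{j+1}<1.
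\]
Fix an assignment for which this does not happen. Let $A$ consist of the $h$ resulting chains \eqref{chain}, together with all primes up to $n$ that are neither public nor listed. Then $|A|=\pi(n)+h-v$.

Each listed prime divides exactly two members of $A$, and these are adjacent in a chain. By Lemma \ref{minimal}, a minimal crowded subset of $A$ is therefore a union of complete chains. A union of $i$ chains is crowded only if it involves fewer than $i$ public primes, which forces $i\ge s+2$. Hence $A$ is $sg$-sparse.
\end{proof}

The second construction uses the deletion method, as in the work of Brown, Erd\H os and S\'os \cite{BES}.

\begin{lemma}\label{deletion}
Let $3\le u\le r$ be integers such that $y=n^{1/u}\ge L^4$, and let $\ell\le H\le\frac12\log y$. Suppose that
\[
X=\frac{n}{4Lr^{u-2}}\Big(\frac H{2\log y}\Big)^{u-1}\ge1\qquad\text{and}\qquad1\le t\le\frac{X^{1+1/r}}{20ye^H}-ye^H.
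\]
Then $f(\pi(n)+t,n)>r$.
\end{lemma}

\begin{proof}
Put $v=ye^H$, and let $N$ be the number of integers up to $n$ that are products of $u$ distinct primes not exceeding $v$. Choose distinct primes $p_1,\ldots,p_u$ in turn, keeping $p_1\cdots p_i$ in $(y^ie^{-H},y^i]$. Then $p_i$ ranges over $(xe^{-H},x]$, where $x=y^i/(p_1\cdots p_{i-1})\in[y,v]$. By Mertens' theorem, the unused primes of this interval have reciprocal sum at least
\[
\frac H{\log x}-O\Big(\frac1{\log y}\Big)-\frac u{\sqrt y}\ge\frac H{2\log y}.
\]
For the last prime there are at least $x/L=n/(Lp_1\cdots p_{u-1})$ choices. Consequently,
\[
u!\,N\ge\frac nL\Big(\frac H{2\log y}\Big)^{u-1}=4Xr^{u-2}.
\]

Put $\xi=X^{1/r}/(20v)$, and retain each of the $N$ integers independently with probability $\varrho=\xi\,u!/r^{u-2}$. We have $\varrho\le1$ because $X^{1/r}\le y$ and $u!\le2r^{u-2}$. On average, at least $4\xi X$ integers are retained. The expected number of configurations formed by $j\le r$ primes up to $v$ and $j+1$ retained integers supported by them is at most
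\[
\sum_{j=1}^r\Big(\frac{ev}j\Big)^j\Big(\frac{e\varrho j^{u-1}}{u!}\Big)^{j+1}\le\sum_{j=1}^re\xi j(e^2v\xi)^j\le e\xi X\sum_{j\ge1}j\Big(\frac{e^2}{20}\Big)^j\le3\xi X.
\]
Deleting one integer from each configuration leaves, for some outcome, an $r$-sparse set of size at least $\xi X$. It remains $r$-sparse when we add the primes in $(v,n]$, and it then has at least $\pi(n)+\xi X-v\ge\pi(n)+t$ members.
\end{proof}

For the upper bound we need a variant of the Moore bound for irregular graphs (compare \cite{AHL}). Multigraphs may have loops. The surplus $\delta(H)$ of a set $H$ of edges is $|H|$ minus the number of vertices that $H$ touches.

\begin{lemma}\label{moore}
Let $K>1$, $v\ge1$, and let $N$ be a positive integer. A multigraph with at most $v$ vertices and at least $Kv+N$ edges contains sets of edges $H_1,\ldots,H_N$ such that:
\begin{enumerate}
\item each $H_i$ has at most $4\log v/\log K+6$ edges, of which at most two are loops;
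\item for each $j$, the union of any $j$ of the $H_i$ has surplus at least $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $Kv$ edges suffice to find one set of positive surplus satisfying (1). Restrict the multigraph to a minimal non-empty vertex set $V$ spanning at least $K|V|$ edges. Then every $U\subseteq V$ meets at least $K|U|$ edges.

Grow a breadth-first search tree from any vertex, and let $B_i$ be the ball of radius $i$. Exactly $|B_{i+1}|-1$ tree edges meet $B_i$. So if at most one other edge meets $B_i$, then $|B_{i+1}|\ge K|B_i|$. This cannot hold for all $0\le i\le\log v/\log K$. Hence there are two non-tree edges whose ends are within distance $\log v/\log K+1$ of the root. These edges and the tree paths from their ends to the root form the required set.

Let $H_1$ be a minimal subset of positive surplus of this set. Delete one edge of $H_1$ from the original multigraph, find $H_2$ in the same way, and continue up to $H_N$. If $W$ is a union of sets with indices larger than $i$, then $H_i\cap W$ is a proper subset of $H_i$. Therefore $\delta(H_i\cap W)\le0$, and
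\[
\delta(H_i\cup W)\ge\delta(H_i)+\delta(W)-\delta(H_i\cap W)\ge\delta(W)+1.
\]
Now (2) follows by induction.
\end{proof}

The next lemma is the main step. Given parameters $z$ and $\eta$ and a positive integer $c$, let $p_1>\cdots>p_w$ be the prime factors of $c$ that exceed $z$. Put $\Phi(c)=0$ if $w\le2$, and
\[
\Phi(c)=p_2^{\eta}\sqrt{p_1p_2}\,\prod_{j=3}^w\frac{p_j}z\qquad\text{if }w\ge3.
\]
In the latter case, write $D=p_1\cdots p_w$. Since $\sqrt{p_1p_2}\ge\max\{p_2,D^{1/w}\}$, for $0<\eta<1$ we have
\begin{equation}\label{phi}
\Phi(c)\le p_2^\eta\,D^{1-1/w}z^{2-w}\qquad\text{and}\qquad\Phi(c)\le D^{1-(1-\eta)/w}z^{2-w}.
\end{equation}

\begin{lemma}\label{sampling}
Let $0<\eta\le\frac12$, $z\ge2$ and $2\le Y\le n$. Let $(c_i)_{i\in I}$ be a finite family of positive integers with $\omega(c_i)\le z$ and with no prime factors above $Y$. If the family is $(80z\ell/\eta)$-sparse, then
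\[
|I|\ll L^3\Big(Y^{1+\eta}+\max_{i\in I}\Phi(c_i)\Big),
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
Replacing $z$ by $\min\{z,Y\}$, we may assume that $z\le Y$. Form a random set $R$ by including each prime $p\le n$ independently with probability $\min\{1,z/p\}$. Put $s=\lceil5z\ell\rceil$. As $\mathbb E|R|\le z(\ell+1)$, Markov's inequality gives
\begin{equation}\label{markov}
\mathbb P(|R|>s-2z)\le\tfrac12.
\end{equation}

We split $I$ into $O(L^2)$ classes and attach two primes $p(i)$, $q(i)$ to each index. One class consists of the $i$ for which $c_i$ has at most two prime factors above $z$. Here we choose $p(i),q(i)\le Y$ so as to include these factors, and we put $P=Q=\lfloor Y\rfloor$. For the other indices, $p(i)>q(i)$ are the two largest prime factors of $c_i$, and we classify by the powers of two $P\ge Q$ with $p(i)\in(P,2P]$ and $q(i)\in(Q,2Q]$.

Fix a class $J$. On it, $p(i)$ takes at most $P$ values and $q(i)$ takes at most $Q$ values. Let $S_i$ be the set of the remaining prime factors of $c_i$, and put
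\[
\sigma_i=\mathbb P(S_i\subseteq R),\qquad\sigma=\min_{i\in J}\sigma_i,\qquad B=\ell Q^{1+\eta}.
\]
Note that $s\ll B$, since $Q\ge z/2$. Define the random variables
\[
d_p=|\{i\in J:p(i)=p,\ S_i\subseteq R\}|,\qquad X=\sum_p\max\{d_p-1,0\}.
\]

We claim that $X\ll B$ whenever $|R|\le s$. We pair terms through a common prime, a device familiar from the study of even covers (see \cite{Feige}). Among the $i\in J$ with $S_i\subseteq R$, we can form at least $X/2$ disjoint pairs $\{i,i'\}$ with $p(i)=p(i')$. Represent each pair by an edge joining $q(i)$ and $q(i')$, and put $K=2Q^\eta$. Suppose that there are at least $KQ+s+1$ edges. Then Lemma \ref{moore} gives a set of $h\le7(s+1)/\eta$ edges touching at most $h-s-1$ vertices. The corresponding $2h$ terms involve at most
\[
h+(h-s-1)+|R|<2h
\]
primes. As $2h\le80z\ell/\eta$, this contradicts sparseness, and the claim follows.

Order $J$. Then $X=\sum_{i\in J}1_{E_i}$, where $E_i$ is the event that $S_i\cup S_{i'}\subseteq R$ for some earlier $i'$ with $p(i')=p(i)$. This event is increasing, and it is witnessed by at most $2z$ elements of $R$. If $E_i$ occurs and $|R|>s$, then $E_i$ and the event in \eqref{markov} occur disjointly. For a product measure, the probability that two increasing events occur disjointly is at most the product of their probabilities, by the van den Berg--Kesten inequality \cite{BK}. Hence $\mathbb P(E_i,\,|R|>s)\le\frac12\mathbb P(E_i)$, and so
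\begin{equation}\label{EXupper}
\mathbb EX\le2\,\mathbb E\big(X1_{|R|\le s}\big)\ll B.
\end{equation}

In the other direction, suppose that $p(i)=p$ for exactly $n_p\ge1$ indices $i\in J$. Decreasing events are positively correlated by Harris' inequality \cite{Harris}, so
\[
\mathbb E\max\{d_p-1,0\}=\mathbb Ed_p-1+\mathbb P(d_p=0)\ge\sum_{p(i)=p}\sigma_i-1+\prod_{p(i)=p}(1-\sigma_i).
\]
The right-hand side is non-decreasing in each $\sigma_i$. It is therefore at least
\[
\sigma\sum_{j=0}^{n_p-1}\big(1-(1-\sigma)^j\big)\ge\phi\big(\sigma(n_p-1)\big),\qquad\text{where }\phi(x)=x-1+e^{-x}.
\]
For $x\ge0$ the function $\phi$ is increasing and convex, and $\phi(x)\ge\frac13\min\{x,x^2\}$. If $|J|>P$, then Jensen's inequality gives $\mathbb EX\ge P\phi(\sigma(|J|-P)/P)$. Comparing this with \eqref{EXupper}, we obtain
\[
|J|\ll P+\frac{B+\sqrt{PB}}\sigma\ll Y+\frac{\ell\,Q^\eta\sqrt{PQ}}\sigma.
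\]
For the first class $\sigma=1$, so $|J|\ll\ell Y^{1+\eta}$. For any other class, an index with $\sigma_i=\sigma$ satisfies $Q^\eta\sqrt{PQ}/\sigma\le\Phi(c_i)$. It remains to sum over the classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $f=f(\pi(n)+t,n)$, $F=F(t,n)$, $G=n^{5/4}t^{-9/4}$ and $F_u=(n^{1-1/u}/t)^{1/(u-2)}$. We have $G\ge F_3$ exactly when $t\le n^{7/15}$. In that case $F_3\ge n^{1/5}$, so that $F_u^{u-2}=F_3n^{(u-3)/(3u)}\le F_3^{u-2}$. Also, $F_u\to1$ as $u\to\infty$. Therefore
\begin{equation}\label{Fmax}
F=\max\Big\{G,\ \sup_{u\ge3}F_u\Big\}\ge1\qquad\text{for }t\ge n^{1/3}.
\end{equation}

We begin with the lower bound. For $n^{1/3}\le t\le n^{7/15}$, apply Lemma \ref{chains} with
\[
d=4,\quad v=\Big\lfloor\frac{\sqrt{n/t}}{L^2}\Big\rfloor,\quad h=v+t\le2t,\quad s=\bigg\lfloor\sqrt{\frac{v^3}{40t}}\bigg\rfloor,\quad g=\Big\lfloor\frac{\pi(\sqrt n)}{3t}\Big\rfloor.
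\]
Fill the lists with the first $hg$ non-public primes, all of which are at most $\sqrt n$, and put the $2h$ smallest of them at the ends of the lists. Let $m_0$ and $m_g$ each receive two public primes, and let the other $m_i$ be $1$. The end primes are at most $5tL$ and the public primes are at most $vL$. Since $5tL(vL)^2\le n$, the lemma applies and gives $f>sg\gg G/L^4$. The range $t\le n^{1/3}$ follows by monotonicity.

Let now $t\ge n^{7/15}$ and $u\ge3$. We show that $f\ge F_u/L^8$. As $f\ge1$, we may assume that $F_u\ge L^8$. Then $y=n^{1/u}\ge\sqrt{F_u}\ge L^4$, and in particular $u\le L$. In Lemma \ref{deletion}, take $H=\ell$ and $r=\lfloor F_u/L^5\rfloor\ge u$. Since $u+1\le4(u-2)$, we have
\[
\frac X{20ye^H}\ge\frac{n^{1-1/u}}{80L^{u+1}r^{u-2}}\ge\frac{tL^{u-2}}{80}\ge2t,
\]
while $ye^H\le n^{1/3}L\le t$. Hence $f>r$, as required.

We turn to the upper bound. For $t<n^{1/3}L^5$ it follows from \eqref{trivial}, so let $t\ge n^{1/3}L^5$. Suppose that $A\subseteq[n]$ has $\pi(n)+t$ members and is $r$-sparse with $r=FL^{16}$. Put
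\[
Y=t/L^4,\qquad\eta=1/L,\qquad\tau=\min\{t,\sqrt n\},\qquad N=\lfloor t/4\rfloor,
\]
and call a prime \textit{large} if it exceeds $Y$. Note that $x^\eta\le e$ for $x\le n$.

First apply Lemma \ref{sampling}, with $z=FL^{12}$, to the members $a$ of $A$ that have no large prime factor. By \eqref{phi} and \eqref{Fmax}, they satisfy $\Phi(a)\le et/L^{12}$. Hence there are $O(t/L)$ of them, and the other members form a set of surplus at least $2N$. Let $A'$ be a minimal subset of the latter set with surplus at least $2N$, and put $v=\omega(A')$. By Lemma \ref{minimal}, we have $|A'|=v+2N$ and $v\le t+2\sqrt n$.

As $Y^3>n$, each member of $A'$ has one or two large prime factors. We regard it accordingly as a loop or an ordinary edge on the large primes. Lemma \ref{moore}, with $K=1+N/v$, gives subsets $H_1,\ldots,H_N$ of $A'$. Since $\log K\gg\tau/\sqrt n$, each of them has at most $b=L^2\sqrt n/\tau$ members.

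Let $c_i$ be the product of the primes up to $Y$ that divide a member of $H_i$. If $j$ primes support $j+1$ of the $c_i$, then the union of the corresponding sets $H_i$ is crowded, by part (2) of Lemma \ref{moore}. Thus the family $(c_i)$ is $(r/b-1)$-sparse. We shall apply Lemma \ref{sampling} to it with the new parameter
\[
z=\frac r{bL^2}=z_0L^{12},\qquad\text{where }z_0=\frac{F\tau}{\sqrt n}.
\]
If $t\ge\sqrt n$, then $z_0=F$. If $t<\sqrt n$, then \eqref{Fmax} gives
\[
z_0\ge z_1:=n^{3/4}t^{-5/4}\ge\max\{n^{1/8},\,n/t^2\}.
\]
In both cases $z\ge n/Y^2+2L$.

The primes up to $Y$ that divide an ordinary edge are smaller than $n/Y^2$, and $H_i$ has at most two loops. It follows that $\omega(c_i)\le z$. It also follows that the product $D=p_1\cdots p_w$ of the prime factors of $c_i$ above $z$ divides $mm'$ for some positive integers $m,m'\le n/Y=L^4n/t$. We claim that
\begin{equation}\label{phismall}
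\Phi(c_i)\le et/L^4.
\end{equation}
We may assume that $w\ge3$, and we consider three cases.
\begin{itemize}
\item Let $t\ge\sqrt n$. Then $D\le L^8n$, so \eqref{phi} gives $\Phi(c_i)\le eL^{-4}n^{1-1/w}F^{2-w}\le et/L^4$.
\item Let $t<\sqrt n$ and $w=3$. Two of the three primes divide the same number $m$ or $m'$, so $p_2p_3\le n/Y$. Since $p_1\le Y\le t$, we get
\[
\Phi(c_i)\le\frac{e\sqrt{p_1}\,(p_2p_3)^{3/4}}z\le\frac{e\sqrt t\,(n/t)^{3/4}}{L^9z_1}=\frac{et}{L^9}.
\]
\item Let $t<\sqrt n$ and $w\ge4$. We have $D\le L^8(n/t)^2$ and $(n/t)^{1/(2w)}\le n^{1/8}\le z_1$. Since $2-\frac2w=\frac32+\frac{w-4}{2w}$, inequality \eqref{phi} gives
\[
\Phi(c_i)\le\frac{e\,(n/t)^{2-2/w}}{L^4z_1^{w-2}}\le\frac{e\,(n/t)^{3/2}}{L^4z_1^2}=\frac{et}{L^4}.
\]
\end{itemize}
This proves \eqref{phismall}. As $r/b-1=zL^2-1\ge80z\ell/\eta$, Lemma \ref{sampling} yields $N\ll t/L$, which is false for large $n$.
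\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Put $M=\pi(\sqrt n)\sim2\sqrt n/L$. The upper bound is \eqref{trivial}. For the lower bound, fix a small $\eta>0$ and an integer $d\ge3$ with $(1-\eta)^{d-2}\le1/40$. We apply Lemma \ref{chains} with
\[
v=\Big\lfloor\frac{\pi(n^{1/3})}{2d+1}\Big\rfloor,\qquad h=v+t\sim v,\qquad s=\lfloor(1-\eta)v\rfloor.
\]

Take the primes whose indices lie in $(\eta M,(2-2\eta)M]$, and arrange them in the order smallest, largest, second smallest, second largest, and so on. Adjacent primes have indices $i,j$ with $i+j\le(2-\eta)M+2$. By the prime number theorem, their product is $(1+o(1))ijn/M^2<n$. Cut from this sequence $h$ disjoint blocks of equal length $(2-3\eta+o(1))M/h$.

In front of each block, put $d$ non-public primes not exceeding $n^{1/3}$, using different primes for different blocks. This gives $h$ lists of some length $g\sim(2-3\eta)M/v$. Let each of $m_0,\ldots,m_{d-1}$ be one public prime, and let the other $m_i$ be $1$. The first $d$ numbers in \eqref{chain} are products of at most three primes up to $n^{1/3}$. The next one is $O(n^{5/6})$, and the rest are at most $n$ by the choice of the order. Hence
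\[
f(\pi(n)+t,n)>sg=\big((1-\eta)(2-3\eta)+o(1)\big)M,
\]
and we let $\eta$ tend to zero.
\end{proof}

For Theorem \ref{large} we use two elementary estimates. Let $\mathcal P$ be a set of primes and $j\ge S\ge\sum_{p\in\mathcal P}1/p$. Then
\begin{equation}\label{rankin}
|\{a\le x:a\text{ has at least $j$ distinct prime factors in }\mathcal P\}|\le xe^{-S\psi(j/S)}\le x\Big(\frac{eS}j\Big)^j.
\end{equation}
Indeed, if $\omega_{\mathcal P}(a)$ counts these factors and $y=j/S$, then
\[
\sum_{a\le x}y^{\omega_{\mathcal P}(a)}\le x\prod_{p\in\mathcal P}\Big(1+\frac{y-1}p\Big)\le xe^{(y-1)S}.
\]
Also, since $\psi'(x)=\log x$, for fixed $\eta>0$ we have
\begin{equation}\label{psigap}
\psi(x')-\psi(x)\gg_\eta x'\qquad\text{if }x\ge1\text{ and }x'\ge(1+\eta)x.
\end{equation}

With the notation of Theorem \ref{large}, put
\[
\Delta_1=\Delta+\ell,\qquad g_0=\max\Big\{\lambda\ell,\ \frac{4\Delta}{\log\Delta_1}\Big\},\qquad Z=\exp(L^{2/3}).
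\]
We have $\Delta_1/\log\Delta_1\ll g_0\ll\Delta_1$. Moreover, $\lambda\ell\sim\Delta/\log(\Delta/\ell)$ when $\Delta/\ell\to\infty$. It follows that $g_0\sim\lambda\ell$ for $\Delta\le\ell^{4/3}$, and $g_0\sim4\Delta/\log\Delta$ for $\Delta\ge\ell^{4/3}$.

\begin{lemma}\label{rough}
Fix $\eta>0$. Let $\Delta=O(\Delta_0)$ and $r=\lceil(1+\eta)g_0\rceil$. Suppose that no set of $r$ primes supports more than $r$ members of $A\subseteq[n]$. Then at most $\pi(n)+o(t)$ members of $A$ have a prime factor above $Z$.
\end{lemma}

\begin{proof}
Put $T=\lfloor\sqrt r\rfloor+1\le\Delta_1$ and $U=\exp(\Delta_1^3)$. Each member $a$ with a prime factor above $Z$ falls under one of four cases.
\begin{itemize}
\item Let $\omega(a)>r-2T$. Write $r-2T=\mu\ell$, so that $\mu\ge(1+\eta/2)\lambda$. By \eqref{rankin} with $S=\ell+1$, there are at most $n\exp(-\ell\psi(\mu)+\mu)$ such integers. This is $o(t)$ by \eqref{psigap}, since $t=n\exp(-\ell\psi(\lambda))$.

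\item Let $\omega(a)\le r-2T$, and suppose that $a$ has at least two distinct prime factors above $U$. Write $a=pqm$, where $p>q$ are the two largest. Fix $m$ and the numbers $P\ge Q$ of the form $2^iU$ with $p\in(P,2P]$ and $q\in(Q,2Q]$. The pairs $(p,q)$ form a bipartite graph. It contains no $K_{T,T}$, as that would give $T^2>r$ members supported by at most $r$ primes. By the K\H ov\'ari--S\'os--Tur\'an theorem \cite{KST}, the number of its edges is at most
\[
(T-1)^{1/T}QP^{1-1/T}+TP\ll PQ\exp(-\Delta_1^2).
\]
Summing over $m\le n/(PQ)$ and over $P,Q$ gives $O(nL^2\exp(-\Delta_1^2))=o(t)$ members.

\item Let $\omega(a)>(r-2)/4$, and suppose that at most one prime above $U$ divides $a$. Apply \eqref{rankin} to the primes up to $U$, with $S=3\log\Delta_1+1$ and $j=(r-6)/4$. The number of such integers is at most $n\exp(-(\frac14+o(1))r\log\Delta_1)$. This is $o(t)$, because $\frac14r\log\Delta_1$ tends to infinity and is at least $(1+\eta)\Delta$.

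\item Let $\omega(a)\le(r-2)/4$. Write $a=pm$, where $p>Z$ is the largest prime factor, and let $n_p$ count these members for a given $p$. Two different cofactors $m,m'$ cannot both occur with each of $\lceil(r+1)/2\rceil$ primes $p$. Otherwise, as $\omega(mm')\le r/2-1$, at most $r$ primes would support at least $r+1$ members. Hence
\[
\sum_{P<p\le2P}n_p(n_p-1)\le r(n/P)^2.
\]
By the Cauchy--Schwarz inequality and summation over $P=2^iZ$, we get
\[
\sum_p\max\{n_p-1,0\}\ll n\sqrt{r/Z}=o(t).
\]
So this case contributes at most $\pi(n)+o(t)$ members.\qedhere
\end{itemize}
\end{proof}

The members without a prime factor above $Z$ will be handled by Lemma \ref{sampling} and by the following result \cite[Th. 1.4]{JST}.

\begin{quoted}[Janzer--Sudakov--Tomon]
For all real $s>2$ and $\kappa>0$ there is a constant $C$ with the following property. If $N$ is sufficiently large, then every graph with $N$ vertices and average degree at least $N^{1-2/s+\kappa}$ has a non-empty subgraph with at most $C$ vertices and average degree at least $s$.
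\end{quoted}

\begin{proof}[Proof of Theorem \ref{large}]
Fix a small $\eta>0$. It suffices to argue along an arbitrary sequence of pairs $(n,t)$ with $n\to\infty$, and we may pass to subsequences. We prove the lower bounds first.

For part (1), note that the primes up to $n$, together with the integers $a\le n$ with $\omega(a)>j$, form a $j$-sparse set. By the Hardy--Ramanujan theorem, all but $o(n)$ integers up to $n$ have $\omega(a)>(1-\eta)\ell$. Thus $f\ge(1-\eta)\ell$, which suffices if $\lambda<1+\eta$.

If $\lambda\ge1+\eta$, put $\mu=\lambda/(1+\eta)$ and $j=\lceil\mu\ell\rceil\le\ell^2$. Consider the integers $pm\le n$, where $p>n^{1/3}$ and $m$ is a product of $j$ distinct primes up to $n^{1/(3j)}$. Their number is at least
\[
\frac n{2L}\sum_m\frac1m\ge\frac n{2L}\cdot\frac{(\ell-O(\log j))^j}{j!}=n\exp\big(-\ell\psi(\mu)+o(j)\big).
\]
This exceeds $t$ by \eqref{psigap}, so $f>j$.

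For part (2), put $j=\lfloor(1-\eta)\Delta/\log\Delta\rfloor$. Split the first $2j$ primes into two groups of size $j$, with products $m<m'$. Then $m'\le\exp((1-\eta+o(1))\Delta)$. Take the numbers $pm$ and $pm'$ for all primes $p\le n/m'$ not dividing $mm'$, together with the primes in $(n/m',n]$. This set has $\pi(n)+\pi(n/m')-4j$ members, which is at least $\pi(n)+t$ because $\Delta\ge\ell^{4/3}$. By Lemma \ref{minimal}, a minimal crowded subset consists of $i$ complete pairs with $2i>i+2j$. Hence $f>4j$.

For parts (3) and (4), we use Lemma \ref{deletion} with $H=(\log y)/\ell$. Suppose that $3\le u\le\min\{r,\Delta_0/\ell\}$, and that $L/u$ and $u\log r$ are $O(\Delta)$. As $u\log\ell=o(\Delta)$ and $\Delta=o(L)$, the lemma gives $f>r$ provided that
\begin{equation}\label{criterion}
u\log r+\frac Lu-\frac Lr\le(1-\kappa)\Delta\qquad\text{for some fixed }\kappa>0.
\end{equation}
In part (3), take $u=\lfloor\Delta_0/\ell\rfloor$ and $r=\lfloor(1-\eta)L/(\Delta_0-\Delta)\rfloor$. Then $u\le r\ll_\varepsilon u$, and both $u\log r$ and $L/u$ are $(\frac12+o(1))\Delta_0$. Also $L/r\ge\Delta_0-\Delta+\eta\varepsilon\Delta_0$, so \eqref{criterion} holds.

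In part (4), take $u=\lfloor2L/\Delta\rfloor\le\Delta_0/\ell$ and $r=\lfloor\exp((1-\eta)\Delta^2/(4L))\rfloor$. Then $u\log r\le(1-\eta)\Delta/2$ and $L/u\sim\Delta/2$, so $f>r$ if $r\ge u$. If $r<u$, then monotonicity and the lower bound of part (2) at $\Delta_0/2$ give $f\ge(4+o(1))\Delta_0/\ell>r$.

\medskip
We now prove the upper bounds in parts (1)--(3). Let $g$ denote the asserted asymptotic value. The number $c_0$ is the larger root of $16c(1-c)=1$. Therefore
\begin{equation}\label{gvalue}
g\sim\frac{\Delta_0}\ell\max\Big\{8c,\frac1{2(1-c)}\Big\}\qquad\text{if }\Delta/\Delta_0\to c\in\big[\tfrac12,1\big),
\end{equation}
and in all cases $g\ge(1-o(1))g_0$. Suppose that $A\subseteq[n]$ has $\pi(n)+t$ members and is $r$-sparse with $r=(1+2\eta)g$. By Lemma \ref{rough}, at least $(1-o(1))t$ members have no prime factor above $Z$.

Discard those that are at most $n/Z$ or are divisible by a square larger than $Z$. We lose $O(n/\sqrt Z)=o(t)$ members. For each remaining member $a$, the product of the distinct prime factors is at least $n/Z^2$. So $w=\omega(a)\ge L^{1/3}-2$. Write $a=pqm$, where $p>q$ are the two largest prime factors, and let $P\ge Q$ be the powers of two with $p\in(P,2P]$ and $q\in(Q,2Q]$. From $n/Z^2\le Z(2Q)^w$ and $w=o(L)$ we get
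\begin{equation}\label{Qlarge}
\log Q\ge(1-o(1))L/w.
\end{equation}

Some triple $(w,P,Q)$ belongs to $\gg t/L^3$ members. Their cofactors satisfy $m\le n/(PQ)$ and $\omega(m)\ge w-2$. By \eqref{rankin}, there are at most $\frac n{PQ}\exp(-(1+o(1))w\log w)$ such cofactors. Fix the most frequent one. The corresponding pairs $(p,q)$ form a bipartite graph, whose sides we take to be disjoint copies of the sets of integers in $(P,2P]$ and $(Q,2Q]$. If we write its number of edges as $PQ^{1-\gamma}$, then
\begin{equation}\label{density}
0\le\gamma\log Q\le\Delta-(1+o(1))w\log w.
\end{equation}
For $\Delta\le L^{1/4}$ this is already a contradiction. Otherwise it gives
\[
w\le(1+o(1))\Delta/\log\Delta\le r/4.
\]

In particular, $w\ll\Delta_0/\ell$. We may assume that $\Delta/\Delta_0\to c<1$ and $w\ell/\Delta_0\to x<\infty$. Then $w\Delta/L\to2cx$ and $w^2(\log w)/L\to x^2$. By \eqref{Qlarge} and \eqref{density},
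\[
\gamma\le\gamma_0+o(1),\qquad\text{where }0\le\gamma_0=2cx-x^2\le c^2<1.
\]
Keep only the $Q$ vertices of largest degree on the first side. The resulting graph has $2Q$ vertices and at least $Q^{2-\gamma}$ edges.

Fix $\gamma'\in(\gamma_0,1)$. The Janzer--Sudakov--Tomon theorem, with $s=2/\gamma'$, gives a subgraph of bounded size whose number of vertices is at most $\gamma'$ times its number of edges. Remove these edges and repeat, until the total number $h$ of removed edges first exceeds $w/(1-\gamma')$. This is possible, since $w=o(Q)$ by \eqref{Qlarge}. The corresponding $h$ members of $A$ involve at most $w+\gamma'h<h$ primes. Hence $r<h\le w/(1-\gamma')+O(1)$. As $\gamma'$ was arbitrary,
\[
r\le(1+o(1))\frac w{1-2cx+x^2}.
\]
If $c\le\frac12$, then $\gamma_0\le\frac14$, and this contradicts $w\le r/4$. If $c>\frac12$, then $1+x^2\ge2x$ gives
\[
r\le(1+o(1))\frac{\Delta_0}{2(1-c)\ell},
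\]
which contradicts \eqref{gvalue}. Thus $f\le(1+2\eta)g$.

\medskip
It remains to prove the upper bound in part (4). As $\Delta=o(L)$, we have
\[
\log F(t,n)=\sup_{u\ge3}\frac{\Delta-L/u}{u-2}\sim\frac{\Delta^2}{4L}.
\]
If $\Delta/\Delta_0\to\infty$, then $\ell=o(\Delta^2/L)$, and Theorem \ref{main} gives the result. So let $\Delta=O(\Delta_0)$, and suppose that $A\subseteq[n]$ has $\pi(n)+t$ members and is $r$-sparse with
\[
r=\exp\big((1+3\eta)\Delta^2/(4L)\big).
\]
Put $z=r/\ell^2$, so that $L^{1/2+\eta}\le z\le L^{O(1)}$. Since $g_0=o(r)$, Lemma \ref{rough} applies to $A$. Together with \eqref{rankin}, it shows that at least $t/2$ members $a$ have $\omega(a)\le z$ and no prime factor above $Z$. By the second inequality in \eqref{phi}, they satisfy
\[
\Phi(a)\le z^2n\max_{w\ge3}\exp\Big(-\frac{(1-\eta)L}w-w\log z\Big)\le z^2n\exp\Big(-2\sqrt{(1-\eta)L\log z}\Big).
\]
Now Lemma \ref{sampling}, with $Y=Z$, gives
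\[
t\le n\exp\Big(-\big(\sqrt{(1-\eta)(1+3\eta)}+o(1)\big)\Delta\Big).
\]
As $(1-\eta)(1+3\eta)>1$, this contradicts $t=ne^{-\Delta}$.
\end{proof}

\begin{remark}
Let $f^*(k,n)$ be the least $r$ such that, for every $k$-element subset of $[n]$, some set of exactly $r$ primes supports more than $r$ of its members. Clearly $f^*\ge f$. We check that our upper bounds hold for $f^*$ as well. For $\Delta\le L^{1/4}$, the proof above used only the hypothesis of Lemma \ref{rough}, so $f^*\le(1+o(1))g_0$.

For $\Delta>L^{1/4}$ we show that $f^*=f$. Put $r=f(k,n)$. By Theorem \ref{large}, monotonicity and \eqref{trivial}, we have $L^{1/5}\le r\le\sqrt n$. Given $A\subseteq[n]$ with $|A|=k$, it suffices to find a crowded subset of size exactly $r+1$. If $A$ contains more than $r$ primes, take a crowded subset of size at most $r+1$ and fill it up with primes from $A$.

Otherwise, adding the primes in $(n/2,n]$ to $A$ gives a set of size $(\frac32+o(1))\pi(n)$, even after the removal of $O(r)$ members. By part (1) of Theorem \ref{large}, such a set has a minimal crowded subset of size at most $3\ell$. By Lemma \ref{minimal}, this subset contains none of the added primes. We may therefore collect disjoint crowded subsets of $A$, each of size at most $3\ell$, until their union first has at least $r+1$ members. The union has surplus at least $r/(3\ell)>3\ell$, so it remains crowded when we cut it down to size $r+1$.
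\end{remark}

\end{document}
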